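\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Cc}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{\underline\sigma}
\newcommand{\os}{\overline\sigma}

\title{Pathwise Superhedging of Measurable Claims\\ in Non-dominated Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study superhedging in continuous time when the hedge is built from simple strategies and has to dominate the claim on every continuous price path. The question is whether, for every Borel claim, the price equals the supremum of the expectations over all local martingale measures. We answer it for three standard definitions of the price. For the outer measure of Vovk, and for that of Perkowski and Pr\"omel, the answer is negative: there is a Borel set which is negligible under every local martingale measure and has outer measure one. The volatility of its paths lies between two given bounds. The construction rests on hedges which are feedback functions of the observed volatility, like the optimal strategies of robust utility maximization in \cite{mpz}. For the definition of Vovk and Shafer, in which limits may be iterated, we prove the duality for all nonnegative Borel claims. Finally, we apply these results to the uncertain volatility model and show that the three prices are pairwise different.
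\end{abstract}

\section{Introduction}

The superhedging duality is a basic result of mathematical finance. It says that the least capital from which a claim $X$ can be covered by trading equals
$$V(X):=\sup_{\P\in\Pc}\E^\P[X],$$
where $\Pc$ is a suitable set of martingale measures. In the classical theory a reference probability is given, the measures in $\Pc$ are equivalent to it, and the hedge only has to succeed almost surely.

\vspace{0.8em}
With the uncertain volatility model of Avellaneda, Levy and Par\'as \cite{alp} and Lyons \cite{lyo}, the set $\Pc$ became non-dominated. One then asks for a single strategy which succeeds quasi-surely, that is, almost surely under each $\P\in\Pc$. The second order backward stochastic differential equations (2BSDEs) of Soner, Touzi and Zhang \cite{stz} provide such strategies. Neufeld and Nutz \cite{nn} and Possama\"i, Royer and Touzi \cite{prt} proved the quasi-sure duality for claims which are merely measurable. In this theory the gains are It\^o integrals, so probability still enters the definition of the price.

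\vspace{0.8em}
A second approach does without probability. Vovk \cite{vovk12} allows only countable sums of nonnegative simple capital processes, and requires the hedge to succeed on every continuous path. Applied to indicator functions, his price is an outer measure. A property is said to hold for \emph{typical price paths} if it fails on a set of outer measure zero. Perkowski and Pr\"omel \cite{pp} replaced the sum by the lower limit of a sequence, and developed a model-free It\^o integral on this basis. A third definition, in which lower limits may be iterated, is used by Vovk \cite{vovk16} and by Vovk and Shafer \cite{vs}.

\vspace{0.8em}
Each of these prices is at least $V(X)$, where $\Pc$ is now the set of all continuous local martingale laws. Equality is known for two kinds of claims. The first kind is invariant under time changes, see Vovk \cite{vovk12} and Beiglb\"ock et al.\ \cite{bchpp}. The second kind has some topological regularity. Bartl, Kupper, Pr\"omel and Tangpi \cite{bkpt} and Bartl, Kupper and Neufeld \cite{bkn} treat lower limits of continuous functions on $\sigma$-compact sets of paths. Vovk \cite{vovk16} treats lower semicontinuous claims with the third definition, and leaves the narrower definitions open. See also Dolinsky and Soner \cite{ds} for regular claims with given marginals. On the Skorokhod space, Cheridito, Kiiski, Pr\"omel and Soner \cite{ckps} reach Borel claims by closing the set of simple integrals under lower limits. For continuous paths, it has to our knowledge remained open whether the duality holds for all Borel claims. The most basic case is the following question.
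\begin{quote}
If a Borel property holds almost surely under every local martingale measure, does it hold for typical price paths?
\end{quote}

We show that the answer is negative for the definitions of \cite{vovk12} and \cite{pp}, and that the gap is as large as it can be (Theorem \ref{th.neg}). For the third definition, the duality holds for every nonnegative Borel claim (Theorem \ref{th.pos}).

\vspace{0.8em}
Our starting point is the solution of the robust utility maximization problem by Matoussi, Possama\"i and Zhou \cite{mpz}. They observe that the density $\widehat a$ of the quadratic variation can be read off the path, so that a strategy may be a feedback function of $\widehat a$. One verification argument then applies under all the mutually singular measures at once. This is what gives their min-max property without any convexity of the constraints. We use the same mechanism to show that a certain event is negligible in every model: a feedback strategy in $\widehat a$ makes an unbounded profit on it. Such a strategy must react to every change of volatility, whereas a simple strategy trades finitely often and can be outrun. The main difficulty is to outrun infinitely many members of an arbitrary sequence of Borel strategies along the same path. For this we place the bets on time intervals which accumulate at $0$, so that the investor cannot count how many of them remain.

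\vspace{0.8em}
Some ingredients are borrowed. Rapidly oscillating volatilities were used by Song \cite{song} in the study of $G$-martingales. Our use of the Galvin--Prikry theorem is inspired by the fact, due to Kechris, Solecki and Todor\v cevi\'c \cite{kst}, that the shift on infinite sets of integers has no finite Borel coloring. The positive result combines a min-max argument on compact sets stable under stopping, as in \cite{bkpt,bkn}, with Choquet's capacitability argument, as in \cite{ckps}.

\vspace{0.8em}
Section \ref{s.pre} contains the notation and the results which we quote, and Section \ref{s.pb} defines the three prices. The counterexample is constructed in Section \ref{s.neg}, and the duality theorem is proved in Section \ref{s.pos}. Section \ref{s.ex} gives two examples.

\section{Preliminaries}\label{s.pre}

\subsection{Probability spaces}

Let $\Omega:=\{\omega\in C([0,1];\mathbb R),\ \omega_0=0\}$, with the uniform norm. We denote by $B$ the canonical process, by $\F=(\Fc_t)$ its raw filtration and by $\F^+=(\Fc_{t^+})$ the right limit of $\F$, with $\Fc_{1^+}:=\Fc_1$. Let $\Pc$ be the set of all probability measures on $\Omega$ under which $B$ is a local martingale.

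\begin{Definition}
A Borel set $A\subset\Omega$ is polar if $\P(A)=0$ for every $\P\in\Pc$.
\end{Definition}

By Karandikar \cite{kar}, there is an $\F$-progressively measurable process $\langle B\rangle$ which coincides almost surely with the quadratic variation under every law making $B$ a semimartingale. We put
$$\widehat a_t:=\limsup_{n\to\infty}n\big(\langle B\rangle_t-\langle B\rangle_{(t-1/n)^+}\big),$$
with the convention $\infty-\infty=\infty$. Pathwise conditions on $\langle B\rangle$ are always imposed at rational times, so that they define Borel sets. We fix two arbitrary volatility bounds $0<\us<\os$ and let
$$\Xi:=\big\{\us^2(t-s)\le\langle B\rangle_t-\langle B\rangle_s\le\os^2(t-s)\text{ for all }s<t\big\}.$$

\subsection{Simple strategies}

\begin{Definition}\label{d.simple}
A simple strategy is a process $H=\sum_{i\ge0}h_i\one_{(\tau_i,\tau_{i+1}]}$, where $0=\tau_0\le\tau_1\le\dots\le1$ are $\F^+$-stopping times, each $h_i$ is real and $\Fc_{\tau_i^+}$-measurable, and for every $\omega$ we have $\tau_i(\omega)=1$ for $i$ large enough. Its gain is
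$$(H\cdot B)_t:=\sum_{i\ge0}h_i\big(B_{\tau_{i+1}\wedge t}-B_{\tau_i\wedge t}\big).$$
We denote by $\Yc$ the set of processes $Y=\lambda+H\cdot B$, with $\lambda\ge0$ and $H$ simple, which are nonnegative for all $(t,\omega)$.
\end{Definition}

The processes $H$ and $H\cdot B$ are left-continuous and $\F^+$-adapted, hence $\F$-adapted. The set $\Yc$ is stable under finite sums and under stopping at the hitting time of a level.

\begin{Remark}
Some authors use $\F$ instead of $\F^+$, or require the $h_i$ to be bounded. All our results hold for these variants. Indeed, the lower bounds on prices are proved for the larger class of Definition \ref{d.simple}, and the hedges which we construct belong to the smaller one.
\end{Remark}

\subsection{Baire category and Ramsey theory}

Let $\Cc$ be a countable discrete set, and give $\Cc^\N$ the product topology, where $\N=\{1,2,\dots\}$. We write $\cc\sim\cc'$ if the two sequences differ in finitely many coordinates. For an infinite set $M\subset\N$, let $[M]^\infty$ be the set of its infinite subsets, with the Borel structure inherited from $\{0,1\}^\N$. We recall three classical results, see Theorems 8.47, 16.1 and 19.11 in \cite{kec}.

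\begin{Theorem}\label{th.dst}
\begin{itemize}
\item[\rm(i)] {\rm(Topological zero-one law)} A Borel subset of $\Cc^\N$ which is invariant under $\sim$ is meager or comeager.
\item[\rm(ii)] {\rm(Montgomery--Novikov)} If $D\subset[\N]^\infty\times\Cc^\N$ is Borel, then the set of those $M$ whose section $D_M$ is comeager is Borel.
\item[\rm(iii)] {\rm(Galvin--Prikry)} For every finite Borel partition of $[M]^\infty$, there is $M'\in[M]^\infty$ such that $[M']^\infty$ lies in one of its cells.
\end{itemize}
\end{Theorem}

\section{Pathwise superhedging}\label{s.pb}

The market consists of a bond with zero interest rate and of a risky asset whose price increments are those of $B$. A claim is a function $X:\Omega\to[0,\infty]$. Inequalities between claims are required on all of $\Omega$.

Let $\Yc_\infty$ be the smallest class of $[0,\infty]$-valued processes which contains $\Yc$ and is stable under pointwise lower limits of sequences.

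\begin{Definition}
The prices of Vovk, of Perkowski and Pr\"omel, and of Vovk and Shafer are respectively
\begin{align*}
\Pi_\Sigma(X)&:=\inf\Big\{\sum_nY^n_0:\ Y^n\in\Yc,\ \sum_nY^n_1\ge X\Big\},\\
\Pi_L(X)&:=\inf\Big\{\lambda:\ Y^n\in\Yc,\ Y^n_0=\lambda,\ \liminf_{n\to\infty}Y^n_1\ge X\Big\},\\
\Pi_\infty(X)&:=\inf\big\{Y_0:\ Y\in\Yc_\infty,\ Y_1\ge X\big\}.
\end{align*}
\end{Definition}

Every $Y\in\Yc$ is a nonnegative local martingale under each $\P\in\Pc$. Thus $Y_0$ is constant, $Y_1$ is Borel, and $\E^\P[Y_1]\le Y_0$. By Fatou's lemma these three properties are stable under lower limits, so they hold on $\Yc_\infty$. Moreover, a series is the limit of its partial sums, to which constants can be added to equalize the initial values. Hence, for every Borel claim,
\begin{equation}\label{weak}
V(X):=\sup_{\P\in\Pc}\E^\P[X]\le\Pi_\infty(X)\le\Pi_L(X)\le\Pi_\Sigma(X).
\end{equation}
The problem is to decide which of these inequalities are equalities.

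\section{Sums and limits of simple strategies}\label{s.neg}

\subsection{A bet driven by the observed volatility}

A \emph{schedule} is a finite partition $\pi=\{0=s_0<\dots<s_k=1\}$ whose points are dyadic rationals. There are countably many schedules. On each cell $[s_i,s_{i+1})$, let $\nu^\pi$ be equal to $\os$ on the initial fraction $\us/(\us+\os)$ of the cell, and to $-\us$ on the remainder. Then
\begin{equation}\label{zero}
\int_{s_i}^{s_{i+1}}\nu^\pi_s\,ds=0.
\end{equation}
We call a path \emph{blank} if $\langle B\rangle_t=\us^2t$ for all $t$. We call it \emph{marked} if $\langle B\rangle_t=\int_0^t|\nu^\pi_s|^2ds$ for all $t$, for some schedule $\pi$, which is then unique. On marked paths we define
$$G_t:=\int_0^t\frac{dB_s}{\nu^\pi_s},$$
which is a finite sum, and we set $G:=0$ on the other paths. Put
$$\kappa(\os^2):=1/\os,\qquad\kappa(\us^2):=-1/\us,\qquad\kappa(a):=0\text{ otherwise}.$$
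On a marked path, $1/\nu^\pi_s=\kappa(\widehat a_s)$ except at finitely many times. Thus $G$ is the gain of the feedback strategy $\kappa(\widehat a)$.

Let $\Q_0$ and $\Q_\pi$ be the laws of $\us W$ and of $\int_0^\cdot\nu^\pi_sdW_s$, where $W$ is a Brownian motion. Under $\Q_\pi$ the process $G$ is a Brownian motion and $dB=\nu^\pi dG$. By It\^o's formula,
\begin{equation}\label{gamma}
\sin G_1=\int_0^1\gamma_s\,dG_s,\qquad\gamma_s:=e^{-(1-s)/2}\cos G_s,\qquad d\gamma_s=-e^{-(1-s)/2}\sin G_s\,dG_s.
\end{equation}
We bias the outcome of the bet by means of the probability measures
$$d\Q^{\pm}_\pi:=(1\pm\sin G_1)\,d\Q_\pi.$$
From now on, $\Cc$ is the countable set of finite mixtures
$$c=\sum_iq_i\Q^{\epsilon_i}_{\pi_i},\qquad q_i\ge0\text{ rational},\quad\epsilon_i\in\{-1,+1\},\quad\sum_iq_i=1,\quad\sum_iq_i\epsilon_i\ge\frac12.$$
Each of them is favorable to the feedback strategy, since
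\begin{equation}\label{bias}
\E^c[\sin G_1]=\frac{1-e^{-2}}2\sum_iq_i\epsilon_i\ge\frac{1-e^{-2}}4>\frac15,\qquad c\in\Cc.
\end{equation}

The next lemma shows that a given simple strategy cannot always profit from this bias. Fix $0\le t<t'\le1$ and a law $\mu$ for the path on $[0,t]$. For a probability $c$ on $\Omega$, let $\mu\otimes c$ be the following law. The path on $[0,t]$ has law $\mu$, the rescaled increment
$$s\in[0,1]\longmapsto(t'-t)^{-1/2}\big(B_{t+s(t'-t)}-B_t\big)$$
is independent of it and has law $c$, and $B$ is constant after $t'$.

\begin{Lemma}\label{l.block}
Let $Y\in\Yc$ be bounded by $1$, and put $\Delta(c):=\E^{\mu\otimes c}[Y_{t'}-Y_t]$. Then
\begin{itemize}
\item[\rm(i)] $\Delta(\Q_0)=0$, and $\Delta(\Q_\pi^-)=-\Delta(\Q_\pi^+)$ for every schedule $\pi$.
\item[\rm(ii)] For every $\eta>0$ there is a schedule $\pi$ with $|\Delta(\Q_\pi^+)|\le\eta$.
\item[\rm(iii)] For every $c\in\Cc$ and $\eta>0$ there is $c'\in\Cc$ with $\Delta(c)+4\Delta(c')\le\eta$.
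\end{itemize}
\end{Lemma}

\noindent{\bf Proof.} (i) Under $\mu\otimes\Q_0$ and $\mu\otimes\Q_\pi$, the process $Y$ is a bounded local martingale on $[t,t']$. Hence $\Delta(\Q_0)=\Delta(\Q_\pi)=0$. The second assertion follows because $\Delta$ is affine and $\Q^+_\pi+\Q_\pi^-=2\Q_\pi$.

\vspace{0.5em}
(ii) We work in the rescaled time $s\in[0,1]$ and under $\mu\otimes\Q_\pi$. The processes $G$ and $\gamma$ refer to the rescaled increment. With $K_s:=(t'-t)^{1/2}H_{t+s(t'-t)}$, where $H$ is the strategy of $Y$, we have
$$Y_{t'}-Y_t=\int_0^1K_s\nu_s^\pi\,dG_s,\qquad\E\int_0^1|K_s\nu^\pi_s|^2ds\le1.$$
By \eqref{gamma},
$$\Delta(\Q_\pi^+)=\E\big[(Y_{t'}-Y_t)\sin G_1\big]=\E\int_0^1K_s\nu^\pi_s\gamma_s\,ds.$$
Let $D_i$ be the event that one of the trading times of $H$ falls in the open cell $(s_i,s_{i+1})$. Outside $D_i$ the process $K$ is constant on this cell. By \eqref{zero}, we may then replace $\gamma_s$ by $\gamma_s-\gamma_{s_i}$ in the integral over the cell. We also have $|\gamma|\le1$ and $\E|\gamma_s-\gamma_{s_i}|^2\le s-s_i$. The Cauchy--Schwarz inequality gives
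\begin{equation}\label{cs}
|\Delta(\Q_\pi^+)|^2\le\sum_i(s_{i+1}-s_i)\Big(s_{i+1}-s_i+(\mu\otimes\Q_\pi)(D_i)\Big).
\end{equation}

The event $D_i$ depends only on the path up to $s_{i+1}$. Its probability therefore depends only on $s_0,\dots,s_{i+1}$, and we can build $\pi$ from left to right. Fix $\delta=2^{-l}$ and give the first cell length $\delta$. Once a cell has been placed, call it \emph{bad} if the probability of $D_i$ exceeds $\delta$. The next cell has half its length if it is bad, and the same length otherwise. The left end of each cell is a multiple of its length, so no cell goes beyond $1$.

We claim that $1$ is reached after finitely many steps. If not, infinitely many cells are bad, and the points $s_i$ increase to some $s_\infty\le1$. Consider the law obtained from this infinite partition, with volatility $\us$ after $s_\infty$. Under this law, infinitely many $D_i$ have probability greater than $\delta$. Hence, with probability at least $\delta$, infinitely many $D_i$ occur. This is impossible, since $H$ has finitely many trading times on every path.

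We have thus obtained a schedule. Its mesh is at most $\delta$, and its bad cells have total length at most $2\delta$. By \eqref{cs}, $|\Delta(\Q_\pi^+)|^2\le4\delta$, and $\delta$ is arbitrarily small.

\vspace{0.5em}
(iii) Let $\overline c$ be obtained from a representation of $c$ by changing all the signs $\epsilon_i$. By (i), $\Delta(\overline c)=-\Delta(c)$. Choose $\pi$ with $\Delta(\Q^+_\pi)\le\eta/3$, and set
$$c':=\tfrac14\overline c+\tfrac34\Q_\pi^+.$$
The average sign of $c'$ is at least $-\frac14+\frac34=\frac12$, so $c'\in\Cc$. Finally, $\Delta(c)+4\Delta(c')=3\Delta(\Q_\pi^+)\le\eta$. \qed

\begin{Remark}
Point (iii) is the form in which the lemma will be used. If the investor gains on average under some law in $\Cc$, then under another law in $\Cc$ he loses almost a quarter of that amount. The factor does not depend on the strategy, on the interval or on the past.
\end{Remark}

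\subsection{A polar set with outer measure one}

Let $t_m:=2^{-m}$. For $m\ge1$, we call $[t_m,t_{m-1}]$ the $m$-th \emph{block}, and we rescale it by
$$B^m_s:=t_m^{-1/2}\big(B_{t_m(1+s)}-B_{t_m}\big),\qquad s\in[0,1].$$
Notice that blocks with a larger index come earlier in time. A block is marked or blank if the path $B^m$ is. Put
$$L_m:=\#\{j\le m:\text{ block $j$ is marked}\},\qquad S_m:=\sum_{j\le m}\sin G_1(B^j),$$
and define the Borel set
\begin{equation}\label{defA}
A:=\Xi\cap\Big\{\text{every block is marked or blank},\ \ L_m\to\infty,\ \ \liminf_{m\to\infty}\frac{S_m}{L_m}\ge\frac15\Big\}.
\end{equation}
The following theorem is our main result.

\begin{Theorem}\label{th.neg}
The set $A\subset\Xi$ is polar, and
$$\Pi_L(\one_A)=\Pi_\Sigma(\one_A)=1.$$
\end{Theorem}

\noindent{\bf Proof.} There are five steps. We first check that $A$ is polar by a verification argument. We then introduce a family of laws carried by $A$, which are parametrized by the set of marked blocks and by the laws of these blocks. Given a sequence of simple strategies, we choose the first parameter by Ramsey theory and the second by Baire category. The last step shows that the sequence fails under the resulting law.

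\vspace{0.8em}
\noindent{\bf Step 1: $A$ is polar.} Fix $\P\in\Pc$. Define
$$\rho_m:=\exp\Big(\frac15\sin G_1(B^m)-\frac1{50}\Big)\one_{\{B^m\text{ marked}\}}+\one_{\{B^m\text{ blank}\}}.$$
We claim that
\begin{equation}\label{super}
\E^\P\big[\rho_m\,\big|\,\Fc_{t_m^+}\big]\le1.
\end{equation}
The event $\Gamma:=\{\limsup_nn\langle B\rangle_{1/n}(B^m)=\os^2\}$ belongs to $\Fc_{t_m^+}$. It contains the event that block $m$ is marked, and it excludes that this block is blank. Outside $\Gamma$ we therefore have $\rho_m\le1$.

To treat $\Gamma$, consider the gain of the feedback strategy on the block,
$$N:=\int_0^\cdot\kappa\big(\widehat a_s(B^m)\big)\,dB^m_s,$$
which is a continuous local martingale under $\P$. On each of the countably many events where $B^m$ is marked with a given schedule $\pi$, the integrand equals $1/\nu^\pi$ almost everywhere. By the local character of the stochastic integral, $N_1=G_1(B^m)$ and $\langle N\rangle_1=1$ almost surely on the event that block $m$ is marked. By the Dambis--Dubins--Schwarz theorem, on an extension of the space we have $N=\beta_{\langle N\rangle}$, for a Brownian motion $\beta$ independent of $\Fc_{t_m^+}$. Hence
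$$\rho_m\le\exp\Big(\frac15\sin\beta_1-\frac1{50}\Big)\quad\text{almost surely on }\Gamma.$$
The variable $\sin\beta_1$ is symmetric and bounded by $1$, so $\E[e^{(\sin\beta_1)/5}]\le\cosh(1/5)\le e^{1/50}$. This proves \eqref{super}.

Each $\rho_j$ is $\Fc_{t_{j-1}}$-measurable. Conditioning successively on $\Fc_{t_1^+},\Fc_{t_2^+},\dots$, we see that $R_m:=\rho_1\cdots\rho_m$ satisfies $\E^\P[R_m]\le1$. By Fatou's lemma, $\liminf_mR_m$ is finite almost surely. On $A$, however,
$$\log R_m=\frac{S_m}5-\frac{L_m}{50}\longrightarrow+\infty.$$
Therefore $\P(A)=0$.

\vspace{0.8em}
\noindent{\bf Step 2: laws carried by $A$.} Let $M=\{m_1<m_2<\dots\}\in[\N]^\infty$ and $\cc=(c_k)\in\Cc^\N$. Take independent random paths $w^m$, where $w^{m_k}$ has law $c_k$ and $w^m$ has law $\Q_0$ for $m\notin M$. Let $\P^{M,\cc}$ be the law of
\begin{equation}\label{series}
t\longmapsto\sum_{m\ge1}t_m^{1/2}\,w^m\Big(\Big(\frac t{t_m}-1\Big)^+\wedge1\Big).
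\end{equation}
Since $\Q_\pi^\pm\le2\Q_\pi$, we have $\E\|w^m\|_\infty\le4\os$, and the series converges uniformly almost surely. Under $\P^{M,\cc}$, the blocks $B^m$ have the same joint law as the $w^m$. All these laws can be realized with one countable independent family $(w^{m,c})$, indexed by $m\in\N$ and $c\in\Cc\cup\{\Q_0\}$. It follows from Fubini's theorem that $(M,\cc)\mapsto\E^{M,\cc}[X]$ is Borel for every bounded Borel $X$.

We check that
\begin{equation}\label{full}
\P^{M,\cc}(A)=1.
\end{equation}
Almost surely, the blocks in $M$ are marked and the others are blank. The lower bound on $S_m/L_m$ follows from \eqref{bias} and from the strong law of large numbers for bounded independent variables. It remains to consider $\Xi$. By Girsanov's theorem and \eqref{gamma}, under $\Q_\pi^\pm$ the process $B$ is the sum of a martingale with bracket $\int_0^\cdot|\nu^\pi_s|^2ds$ and of a drift. The expected total variation of the drift is
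$$\E^{\Q_\pi}\int_0^1|\nu_s^\pi\gamma_s|\,ds\le\os.$$
Condition on the mixture component chosen in each block. Since $\sum_mt_m^{1/2}<\infty$, the series \eqref{series} is then a continuous semimartingale whose volatility takes the values $\us$ and $\os$. Hence $\P^{M,\cc}(\Xi)=1$.

\vspace{0.8em}
\noindent{\bf Step 3: the least attainable expected wealth.} Clearly $\Pi_\Sigma(\one_A)\le1$. By \eqref{weak}, it is enough to exclude that $\Pi_L(\one_A)<1$. Suppose then that $Y^n\in\Yc$, that $Y_0^n=\lambda<1$, and that $\liminf_nY^n_1\ge1$ on $A$. After stopping each $Y^n$ when it reaches $1$, we may assume that $0\le Y^n\le1$. Define the Borel functions
$$u_n(M,\cc):=\E^{M,\cc}[Y_1^n].$$
By \eqref{full} and dominated convergence,
\begin{equation}\label{toone}
\lim_{n\to\infty}u_n(M,\cc)=1\qquad\text{for all }(M,\cc).
\end{equation}

Let $\vartheta^kM:=\{m_{k+1},m_{k+2},\dots\}$ and $\vartheta^k\cc:=(c_{k+1},c_{k+2},\dots)$. The shift $\vartheta^k$ turns the last $k$ marked blocks, in the order of time, into blank ones. By Lemma \ref{l.block}(i), blank blocks do not change the expected wealth. Hence, for $k\ge1$,
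\begin{align}
u_n(\vartheta^kM,\vartheta^k\cc)&=\E^{M,\cc}\big[Y^n_{t_{m_k}}\big],\label{shift}\\
u_n(\vartheta^{k-1}M,\vartheta^{k-1}\cc)&=u_n(\vartheta^kM,\vartheta^k\cc)+\Delta_k(c_k).\label{rec}
\end{align}
Here $\Delta_k$ is the function $\Delta$ of Lemma \ref{l.block} for the process $Y^n$, the block $m_k$, and the law of the path before this block. It depends on $\cc$ only through $\vartheta^k\cc$.

Now put
$$\psi_n(M,\cc):=\inf_{\cc'\sim\cc}u_n(M,\cc').$$
This is a countable infimum, so $\psi_n$ is Borel. We claim that $\psi_n\le\lambda$. Let $\eta>0$. Since $Y^n$ is bounded and continuous at $0$, \eqref{shift} gives $k$ such that $u_n(\vartheta^kM,\vartheta^k\cc)\le\lambda+\eta$. By Lemma \ref{l.block}(ii), we can replace $c_k,c_{k-1},\dots,c_1$, in this order, by elements of $\Cc$ for which each increment in \eqref{rec} is at most $\eta/k$. Thus $\psi_n(M,\cc)\le\lambda+2\eta$, which proves the claim.

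The function $\psi_n(M,\cdot)$ is invariant under $\sim$. By Theorem \ref{th.dst}(i), it is constant on a comeager subset of $\Cc^\N$. We denote this constant by $\psi_n(M)$. For every real $q$, we have $\psi_n(M)<q$ if and only if $\{\cc:\psi_n(M,\cc)<q\}$ is comeager. By Theorem \ref{th.dst}(ii), the function
$$\psi(M):=\liminf_{n\to\infty}\psi_n(M)\in[0,\lambda]$$
is therefore Borel on $[\N]^\infty$.

\vspace{0.8em}
\noindent{\bf Step 4: choice of the parameters.} Fix $\eps>0$ with $\lambda+17\eps<1$, and let $\eps_k:=10^{-k}\eps$ for $k\ge0$. By Theorem \ref{th.dst}(iii), there are infinite sets $M^0\supset M^1\supset\dots$ such that the oscillation of $\psi$ on $[M^k]^\infty$ is at most $\eps_k$. The closures of the sets $\psi([M^k]^\infty)$ are nested and compact, so they have a common point $\psi_*\le\lambda$. Choose $m_1<m_2<\dots$ with $m_{k+1}\in M^k$, and let $M:=\{m_1,m_2,\dots\}$. Then $\vartheta^kM\subset M^k$, so that
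\begin{equation}\label{ramsey}
|\psi(\vartheta^kM)-\psi_*|\le\eps_k,\qquad k\ge0.
\end{equation}
The set $M$ is fixed from now on.

By \eqref{toone}, the space $\Cc^\N$ is the union over $n_0$ of the Borel sets
$$F_{n_0}:=\big\{\cc:\ u_n(M,\cc)\ge1-\eps\text{ for all }n\ge n_0\big\}.$$
By Baire's theorem, some $F_{n_0}$ is comeager in a cylinder $O$ which prescribes the first $r\ge1$ coordinates. The maps $\vartheta^k$ are continuous and open on $\Cc^\N$, so preimages of meager sets under them are meager. It follows that
$$\mathcal N:=(O\setminus F_{n_0})\cup\bigcup_{k\ge0,\ n\ge1}\big\{\cc:\ \psi_n(\vartheta^kM,\vartheta^k\cc)\ne\psi_n(\vartheta^kM)\big\}$$
is meager. Its saturation under $\sim$ is a countable union of images of $\mathcal N$ under homeomorphisms of $\Cc^\N$, and is also meager. Pick $\cc\in O$ outside this saturation. Then
\begin{align}
u_n(M,\cc')&\ge1-\eps&&\text{if }n\ge n_0,\ \cc'\sim\cc\text{ and }\cc'\in O,\label{gen1}\\
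\inf_{\cc'\sim\vartheta^k\cc}u_n(\vartheta^kM,\cc')&=\psi_n(\vartheta^kM)&&\text{for all }k\ge0\text{ and }n\ge1.\label{gen2}
\end{align}

\vspace{0.3em}
\noindent{\bf Step 5: the contradiction.} By \eqref{ramsey} and the definition of $\psi$ as a lower limit, there is $n\ge n_0$ such that
\begin{equation}\label{choice}
\psi_n(\vartheta^rM)\le\psi_*+2\eps_r\qquad\text{and}\qquad\psi_n(\vartheta^kM)\ge\psi_*-2\eps_k,\quad0\le k<r.
\end{equation}
Indeed, the first inequality holds for infinitely many $n$, and the others hold for all large $n$. Set
$$e_k:=u_n(\vartheta^kM,\vartheta^k\cc)-\psi_*,\qquad0\le k\le r.$$
By \eqref{gen2} and \eqref{choice}, after changing finitely many coordinates of $\cc$ of index greater than $r$, we may assume that $e_r\le3\eps_r$. This change preserves \eqref{gen1}, \eqref{gen2} and the property $\cc\in O$.

The laws $c_1,\dots,c_r$ are imposed by $O$, and we must show that the investor gains little from them. Let $1\le k\le r$ and $c'\in\Cc$. The sequence $(c',c_{k+1},c_{k+2},\dots)$ is a finite modification of $\vartheta^{k-1}\cc$. By \eqref{rec}, \eqref{gen2} and \eqref{choice},
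$$\psi_*+e_k+\Delta_k(c')\ge\psi_n(\vartheta^{k-1}M)\ge\psi_*-2\eps_{k-1}.$$
Thus $-\Delta_k(c')\le e_k+2\eps_{k-1}$ for every $c'\in\Cc$. Lemma \ref{l.block}(iii) now yields $\Delta_k(c_k)\le4e_k+8\eps_{k-1}$. Using \eqref{rec} again, we obtain
$$e_{k-1}\le5e_k+8\eps_{k-1},\qquad1\le k\le r.$$
Consequently,
$$e_0\le3\cdot5^r\eps_r+8\sum_{k=0}^{r-1}5^k\eps_k\le8\eps\sum_{k\ge0}2^{-k}=16\eps.$$
Hence $u_n(M,\cc)\le\lambda+16\eps<1-\eps$, which contradicts \eqref{gen1}. \qed

\begin{Remark}
The complement of $A$ is a Borel property which holds almost surely in every continuous local martingale model, but not for typical price paths in the sense of \cite{vovk12} or \cite{pp}. There is no conflict with \cite{vovk12,bchpp}, because the marks are destroyed by time changes. Notice also that $\os-\us$ may be arbitrarily small.
\end{Remark}

\begin{Remark}
The Borel measurability of the strategies, which is part of the definitions in \cite{vovk12,pp}, is used through Theorem \ref{th.dst}. The proof does not cover strategies which are only universally measurable.
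\end{Remark}

\section{Iterated limits of simple strategies}\label{s.pos}

\subsection{A min-max property}

We first treat claims with compact support. The argument is that of \cite{bkpt,bkn}, and we include it for completeness. Let $\mathcal H$ be the vector space of simple strategies with finitely many deterministic trading times $s_i$ and with bounded, continuous, $\Fc_{s_i}$-measurable positions $h_i$. For $H\in\mathcal H$, the map $(t,\omega)\mapsto(H\cdot B)_t(\omega)$ is continuous.

\begin{Lemma}\label{l.minmax}
Let $K\subset\Omega$ be compact and nonempty. Let $X:\Omega\to[0,\infty)$ be upper semicontinuous and zero outside $K$, and let $\lambda>V(X)$. Then there is $H\in\mathcal H$ such that, for all $\omega\in K$,
$$\lambda+(H\cdot B)_1(\omega)>X(\omega)\qquad\text{and}\qquad\min_{0\le t\le1}\big(\lambda+(H\cdot B)_t(\omega)\big)>0.$$
\end{Lemma}

\noindent{\bf Proof.} The set $\widehat K:=\{\omega_{\cdot\wedge t}:\ \omega\in K,\ t\in[0,1]\}$ is compact. So is the convex set $\mathfrak P$ of probability measures on $\widehat K$, for the weak topology. The function $(\P,H)\mapsto\E^\P[X-(H\cdot B)_1]$ is affine in each variable and upper semicontinuous in $\P$. By the minimax theorem of \cite{fan},
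$$\inf_{H\in\mathcal H}\ \max_{\P\in\mathfrak P}\E^\P\big[X-(H\cdot B)_1\big]=\sup_{\P\in\mathfrak P}\ \inf_{H\in\mathcal H}\E^\P\big[X-(H\cdot B)_1\big].$$
The infimum on the right is $-\infty$ unless $\E^\P[(H\cdot B)_1]=0$ for all $H\in\mathcal H$. Since $B$ is bounded on $\widehat K$, this condition means that $B$ is a martingale under $\P$. The right-hand side is therefore at most $V(X)<\lambda$.

Taking Dirac masses on the left, we find $H$ with $\lambda+(H\cdot B)_1>X\ge0$ on $\widehat K$. The second inequality of the lemma follows from the identity $(H\cdot B)_t(\omega)=(H\cdot B)_1(\omega_{\cdot\wedge t})$. \qed

\subsection{Duality for Borel claims}

\begin{Theorem}\label{th.pos}
For every Borel function $X:\Omega\to[0,\infty]$, we have
$$\Pi_\infty(X)=\sup_{\P\in\Pc}\E^\P[X].$$
In particular, a Borel set $D$ is polar if and only if $\Pi_\infty(\one_D)=0$.
\end{Theorem}

\noindent{\bf Proof.} In view of \eqref{weak}, we fix $\lambda>V(X)$ and show that $\Pi_\infty(X)\le\lambda$. Suppose on the contrary that $\Pi_\infty(X)>\lambda$.

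\vspace{0.8em}
\noindent{\bf Step 1: continuity from below.} Let $X_k\uparrow X'$ be arbitrary claims with $\sup_k\Pi_\infty(X_k)<\infty$. Choose $Y^k\in\Yc_\infty$ with $Y^k_1\ge X_k$ and $Y_0^k\le\Pi_\infty(X_k)+1/k$. The process $\liminf_kY^k$ belongs to $\Yc_\infty$ and superhedges $X'$. Together with monotonicity, this gives $\Pi_\infty(X')=\sup_k\Pi_\infty(X_k)$. The same equality is obvious when the supremum is infinite.

\vspace{0.8em}
\noindent{\bf Step 2: reduction to a compact set.} The set $\{(\omega,y)\in\Omega\times[0,\infty):\ y\le X(\omega)\}$ is Borel and nonempty. It is therefore the image of a continuous map $(\phi,g):\N^\N\to\Omega\times[0,\infty)$. For $J\subset\N^\N$, define
$$X_J(\omega):=\sup\{g(z):\ z\in J,\ \phi(z)=\omega\},\qquad\sup\emptyset:=0.$$
Then $X_{\N^\N}=X$, and $J_k\uparrow J$ implies $X_{J_k}\uparrow X_J$. By Step 1, we can choose integers $k_1,k_2,\dots$ successively so that the sets
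$$J_n:=\{z:\ z_i\le k_i\text{ for all }i\le n\}$$
satisfy $\Pi_\infty(X_{J_n})>\lambda$ for all $n$. Their intersection $J$ is compact and nonempty. Every sequence $z^n\in J_n$ has a subsequence which converges to a point of $J$. Hence every open set containing $J$ contains $J_n$ for $n$ large enough.

\vspace{0.8em}
\noindent{\bf Step 3: construction of a hedge.} For $y>0$, the set $\{X_J\ge y\}=\phi(J\cap\{g\ge y\})$ is compact. Thus $X_J$ is bounded and upper semicontinuous, and it vanishes outside the compact set $\phi(J)$. Moreover $V(X_J)\le V(X)<\lambda$. Let $H$ be given by Lemma \ref{l.minmax}. The set
$$U:=\Big\{z:\ \lambda+(H\cdot B)_1(\phi(z))>g(z),\ \ \min_{0\le t\le1}\big(\lambda+(H\cdot B)_t(\phi(z))\big)>0\Big\}$$
is open and contains $J$, so it contains some $J_n$. Let $Y$ be the process $\lambda+H\cdot B$ stopped when it reaches $0$. Then $Y\in\Yc$, and no stopping occurs on $\phi(U)$. Therefore $Y_1\ge X_{J_n}$ on $\Omega$, so that $\Pi_\infty(X_{J_n})\le\lambda$. This contradicts Step 2. \qed

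\begin{Remark}
Steps 2 and 3 apply to any monotone price which is continuous from below and is at most $Y_0$ whenever $Y\in\Yc$ superhedges the claim. By Theorem \ref{th.neg}, neither $\Pi_L$ nor $\Pi_\Sigma$ is therefore continuous from below. One lower limit is not enough for the duality, and iterated limits are. We do not know whether a fixed number of iterations suffices for all Borel claims.
\end{Remark}

\begin{Remark}
Both theorems hold with $d$ risky assets. The proof of Theorem \ref{th.pos} is unchanged. For Theorem \ref{th.neg}, use the set $A\times\{0\}^{d-1}$ and restrict the strategies to the paths whose last $d-1$ coordinates vanish.
\end{Remark}

\section{Examples}\label{s.ex}

\subsection{Example 1: The uncertain volatility model}

Let $\Pc_\Xi:=\{\P\in\Pc:\ \P(\Xi)=1\}$. An investor who believes in the bounds $\us$ and $\os$ only needs to cover the claim on $\Xi$. For every Borel claim $X$, his price is
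\begin{equation}\label{uvm}
\Pi_\infty(X\one_\Xi)=\sup_{\P\in\Pc_\Xi}\E^\P[X].
\end{equation}
By Theorem \ref{th.pos}, it suffices to show that $\E^\P[X\one_\Xi]$ is at most the right-hand side for each $\P\in\Pc$. Let $\tau$ be the infimum of the times $t$ such that the bounds defining $\Xi$ fail on $[0,t]$, with $\tau:=1$ if there is none. This is a stopping time of the usual augmentation of $\F$. With an independent Brownian motion $W$, set
$$B':=B_{\cdot\wedge\tau}+\us\,(W-W_{\cdot\wedge\tau}).$$
The law $\P'$ of $B'$ belongs to $\Pc_\Xi$, and $B'=B$ almost surely on $\Xi$. Hence $\E^\P[X\one_\Xi]\le\E^{\P'}[X]$, which proves \eqref{uvm}.

The quasi-sure price of a measurable claim under volatility uncertainty is thus a pathwise price. On the other hand, \eqref{uvm} is false for $\Pi_L$ and $\Pi_\Sigma$, because the set $A$ of Theorem \ref{th.neg} is contained in $\Xi$.

\subsection{Example 2: Sums versus limits}

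Theorems \ref{th.neg} and \ref{th.pos} show that $\Pi_\infty\ne\Pi_L$. We now show that $\Pi_L\ne\Pi_\Sigma$, using a single bet on $[0,1]$. On marked paths, define
$$X:=\begin{cases}1+G_1&\text{if }\max_t|G_t|<1,\\ 2&\text{if $G$ exceeds $1$ before it reaches $-1$},\\ 0&\text{otherwise},\end{cases}$$
and let $X:=0$ on the other paths. We claim that
$$V(X)=\Pi_L(X)=1<\Pi_\Sigma(X).$$
Let $\theta:=\inf\{t:|G_t|=1\}\wedge1$. Under each $\Q_\pi$ we have $X=1+G_\theta$ almost surely, so $V(X)\ge1$.

Next, discretize the feedback strategy by setting
$$G^n_t:=\sum_{i=0}^{n-1}\kappa(\widehat a_{i/n})\big(B_{((i+1)/n)\wedge t}-B_{(i/n)\wedge t}\big).$$
On a marked path, the integrands of $G^n$ and $G$ differ only on a bounded number of intervals of length at most $1/n$. Hence $G^n\to G$ uniformly on that path. Let $Y^n\in\Yc$ be the process $1+G^n$ stopped when it reaches $0$ or $2$. Then $\liminf_nY^n_1\ge X$ on $\Omega$, and so $\Pi_L(X)\le1$.

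Finally, \eqref{gamma} shows that for every schedule $\pi$,
$$\E^{\Q^+_\pi}[X]=1+b,\qquad b:=\E^{\Q_\pi}\int_0^\theta\gamma_s\,ds\in(0,1].$$
The constant $b$ does not depend on $\pi$, and it is positive because $|G|\le1$ on $[0,\theta]$. Suppose that $\widetilde Y^n\in\Yc$, that $\sum_n\widetilde Y^n_1\ge X$, and that $\lambda:=\sum_n\widetilde Y^n_0<2$. Given $\eta>0$, choose $N$ with $\sum_{n>N}\widetilde Y^n_0\le\eta$. Let $Y$ be the process $\sum_{n\le N}\widetilde Y^n$ stopped when it reaches $2$. Since $X\le2$, we have
$$X\le Y_1+\sum_{n>N}\widetilde Y^n_1.$$
Lemma \ref{l.block}(ii), applied to $Y/2$ on $[0,1]$, gives $\pi$ with $\E^{\Q_\pi^+}[Y_1]\le\lambda+\eta$. Since $\Q^+_\pi\le2\Q_\pi$, the remaining sum has expectation at most $2\eta$ under $\Q_\pi^+$. Hence $1+b\le\lambda+3\eta$, and we conclude that $\Pi_\Sigma(X)\ge1+b$.

\end{document}
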